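\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}

\title[Short proofs for regular prehomogeneous vector spaces]{Short proofs of the decomposition and classification theorems for reductive regular prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Rubenthaler proved that a reductive regular prehomogeneous vector space splits into quasi-irreducible ($Q$-irreducible) pieces along a chain of isotropy subgroups, and that $Q$-isotypic components are canonical. He also classified the $Q$-irreducible spaces of parabolic type. We give short proofs of these three theorems. A Gram determinant yields a weight inequality which replaces all the computations of isotropy subgroups in the classification. Every exceptional type is treated in full, and two parity conditions in the original table are removed.
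\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A finite dimensional rational representation $V$ of a complex algebraic group $G$ is a \emph{prehomogeneous vector space} ($PV$) if one of its orbits is Zariski open. The general theory, due to M.~Sato, can be found in \cite{SK} and \cite{K}. The $PV$'s of parabolic type come from gradings of simple Lie algebras \cite{V}, \cite{R1}, and the regular ones are listed in \cite{Mo}.

\subsection{}
Regularity does not pass to invariant subspaces. For this reason Rubenthaler \cite{R2} studied the minimal regular spaces, which he called $Q$-irreducible. He proved a decomposition theorem for all reductive regular $PV$'s (Theorem 3.2.1 there), a uniqueness theorem for sums of $Q$-irreducible spaces (Theorem 2.2.10), and a classification in the parabolic case (Theorem 4.2.8). Our references are to the arXiv text of March 2010.

We prove all three theorems without using any statement of \cite{R2}. Apart from standard facts on gradings, we quote only Sato's regularity criterion and the regularity of some spaces in the tables of Sato and Kimura. Both are also used in \cite{R2}.

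The gain is largest for the classification. In \cite{R2} it rests on matrix computations of generic isotropy subgroups and on a list of ten diagrams for $E_6$, while the other exceptional types are declared analogous. Here no isotropy subgroup is computed. Every proof of non-regularity consists in assigning weights $0,\pm1$ to some basis vectors and finding a negative trace.

\subsection{}
The paper is arranged as follows.

In section 2.1 we construct a polynomial $P_V$ with character $\det_V^2$ whose zeros are the non-generic points. It extends the polynomial $\det(\operatorname{ad}x)^2$ which \cite{R1} uses in the parabolic case. Finis and Lapid \cite[\S2.2]{FL} record that they do not know whether the relative invariant with this character is always a polynomial, and Proposition \ref{gram} shows that it is.

In section 2.2 we prove the uniqueness theorem, in the sharper form that the $Q$-irreducible summands themselves are unique.

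In section 3 we prove the decomposition theorem. The descent through isotropy subgroups is prescribed by the statement and is the same as in \cite{R2}. What is shortened is its preparation, which needs neither Hessians nor a description of the relative invariants of disconnected groups.

Section 4 contains the classification. The weight inequality used there is the easy half of the Hilbert--Mumford criterion \cite{MFK}, applied to $P_V$. Positivity properties of the weights of generic points also play a central part in \cite{FL}, following Yukie. The invariants in Lemma \ref{regular} occur in \cite{R2}, and so does the idea of following the block sizes along a diagram.

\section{Sums of $Q$-irreducible PV's}

\subsection{Regularity and a Gram determinant}
All groups are reductive unless their reductivity is in question, and they need not be connected. We write $\Omega$ for the open orbit of a $PV$ $(G,V)$, call its points \emph{generic}, and put $S=V\setminus\Omega$. An invariant subspace $U$ is again a $PV$, and an equivariant projection onto $U$ sends generic points to generic points.

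A \emph{relative invariant} is a rational function $f\neq0$ with $f(gx)=\chi(g)f(x)$ for some character $\chi$. It has no zero or pole on $\Omega$, and $\chi$ determines it up to a scalar. It is \emph{nondegenerate} if $d\log f:\Omega\to V^*$ has dense image. The $PV$ is \emph{regular} if such an $f$ exists. We count the zero space as regular.

\begin{theorem}[M.~Sato; see {\cite[Theorem 2.28 and its proof]{K}}, {\cite[\S4]{SK}}]\label{sato}
For a reductive $PV$ the following are equivalent: it is regular; $S$ is a hypersurface; the generic isotropy subgroups are reductive. In that case every polynomial with zero set $S$ is nondegenerate.
\end{theorem}

The references assume $G$ connected, but this is harmless. The identity component has a single open orbit, which is therefore $G$-stable. So $\Omega$ is the same for both groups, and the reduced equation of a hypersurface $S$ is a relative invariant of the whole of $G$.

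\begin{prop}\label{gram}
If $(G,V)$ is regular, there is a polynomial $P_V$ such that
$$P_V(gx)=\det\nolimits_V(g)^2\,P_V(x)\qquad\text{and}\qquad \Omega=\{x\mid P_V(x)\neq0\}.$$
\end{prop}

\begin{proof}
We may assume $G\subset GL(V)$. The form $\tr(XY)$ is nondegenerate on the Lie algebra of any reductive subgroup of $GL(V)$, since it is negative definite on a compact real form. Choose a basis of $V$ and an orthonormal basis of $\g=\operatorname{Lie}G$. Let $M(x)$ be the matrix of the map $\g\to V$, $X\mapsto Xx$, and put
$$P_V(x)=\det\bigl(M(x)\,{}^tM(x)\bigr).$$
We have $M(gx)=g\,M(x)\operatorname{Ad}(g)^{-1}$ with $\operatorname{Ad}(g)$ orthogonal, which gives the character. If $x\in S$, then $M(x)$ is not surjective and $P_V(x)=0$. If $x\in\Omega$, then ${}^tM(x)$ is injective with image $\g_x^\perp$, and $\ker M(x)=\g_x$. As $G_x$ is reductive, $\g_x\cap\g_x^\perp=0$, so $P_V(x)\ne0$.
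\end{proof}

\subsection{Uniqueness of the $Q$-irreducible summands}

\begin{definition}[\cite{R2}]
A nonzero regular $PV$ is \emph{$Q$-irreducible} if none of its nonzero proper invariant subspaces is regular. A $PV$ is \emph{completely $Q$-reducible} if it is a direct sum of $Q$-irreducible invariant subspaces.
\end{definition}

\begin{prop}\label{basic}
Let $(G,V)$ be a reductive $PV$. All subspaces below are invariant.

{\rm 1)} If $V=\bigoplus V_i$ and each $V_i$ is regular, then $V$ is regular.

{\rm 2)} Let $V=U\oplus U'$ with $V$ and $U$ regular, and let $x=u+u'$ be generic. Then $G_u$ is reductive, and $(G_u,U')$ is a regular $PV$ in which $u'$ is generic.

{\rm 3)} In {\rm 1)}, $\Omega$ is the product of the open orbits $\Omega_i\subset V_i$.

{\rm 4)} A regular subspace $U$ has exactly one invariant complement.
\end{prop}

\begin{proof}
1) If $f_i$ is nondegenerate on $V_i$, then $d\log\prod f_i(x_i)=(d\log f_i(x_i))_i$ has dense image.

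2) The group $G_u$ is reductive because $u$ is generic in $U$. The open set $\{y\in U'\mid u+y\in\Omega\}$ is the $G_u$-orbit of $u'$, since an element of $G$ sending $u+u'$ to $u+y$ fixes $u$. The isotropy subgroup $(G_u)_{u'}=G_x$ is reductive, so Theorem \ref{sato} applies.

3) The polynomials $P_V(x)$ and $\prod P_{V_i}(x_i)$ have the same character, so they are proportional.

4) Let $f$ be nondegenerate on $U$ and let $p:V\to U$ be an equivariant projection. The image of $d\log(f\circ p)$ is dense in the annihilator of $\ker p$. But $f\circ p$ has the character of $f$, so up to a scalar it does not depend on $p$.
\end{proof}

\begin{theorem}\label{unique}
Let $V=V_1\oplus\dots\oplus V_n$ be a $PV$ in which each $V_i$ is $Q$-irreducible. The regular invariant subspaces of $V$ are exactly the partial sums $\bigoplus_{i\in I}V_i$. In particular the $V_i$ are the only $Q$-irreducible subspaces, and they are pairwise non-isomorphic.
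\end{theorem}

\begin{proof}
Partial sums are regular by Proposition \ref{basic}, 1). Conversely let $U$ be regular, with nondegenerate invariant $f$, invariant complement $U'$ and projection $p$. The function $F=f\circ p$ has no zero or pole on $\Omega=\prod\Omega_i$. Hence $F=\prod F_i(x_i)$, where $F_i$ is a relative invariant of $V_i$.

Let $Z_i\subset V_i^*$ be the closure of the image of $d\log F_i$. Then $\prod Z_i$ is the annihilator of $U'$. So each $Z_i$ is linear, and $U'=\bigoplus N_i$ with $N_i=Z_i^\perp=U'\cap V_i$. The function $F_i$ is constant along $N_i$ and is nondegenerate on an invariant complement of $N_i$ in $V_i$. By $Q$-irreducibility, $N_i$ is $0$ or $V_i$.

Thus $U'$ is a partial sum, and so it is regular. By Proposition \ref{basic}, 4), its complement $U$ is the sum of the remaining $V_i$. Finally, the graph of an isomorphism $V_i\simeq V_j$ with $i\ne j$ would be a regular subspace which is not a partial sum.
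\end{proof}

This contains \cite[Theorem 2.2.10]{R2}. Regular subspaces of $V$ are completely $Q$-reducible, all multiplicities equal $1$, and the $Q$-isotypic components are the $V_i$.

\section{Decomposition of a reductive regular PV}

\subsection{The descent through isotropy subgroups}
Only parts 1) and 2) of Proposition \ref{basic} are needed here.

\begin{theorem}\label{decomposition}
Let $(G,V)$ be a nonzero reductive regular $PV$ and let $x$ be generic. There are nonzero subspaces $M_\ell$ and reductive subgroups $G_\ell$ with
$$V=M_1\oplus\dots\oplus M_k,\qquad G=G_1\supset G_2\supset\dots\supset G_{k+1}=G_x,$$
which have the following properties. Write $x=\sum x_\ell$ with $x_\ell\in M_\ell$, and put $U_\ell=M_\ell\oplus\dots\oplus M_k$ and $U_{k+1}=0$. Then for $1\le\ell\le k$:

{\rm 1)} $G_{\ell+1}=(G_\ell)_{x_\ell}$.

{\rm 2)} $U_\ell$ is $G_\ell$-invariant and $(G_\ell,U_\ell)$ is a regular $PV$.

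{\rm 3)} $M_\ell$ is a maximal completely $Q$-reducible invariant subspace of $(G_\ell,U_\ell)$. The space $U_{\ell+1}$ is $G_\ell$-invariant and contains no nonzero regular $G_\ell$-invariant subspace.
\end{theorem}

\begin{proof}
Every nonzero regular space contains a $Q$-irreducible one, namely a nonzero regular subspace of least dimension. Let $M_1\subset V$ be completely $Q$-reducible of greatest dimension, and let $U_2$ be an invariant complement. Then $M_1\ne0$. Also $U_2$ has no nonzero regular subspace, for otherwise a $Q$-irreducible summand could be added to $M_1$.

Write $x=x_1+x'$ in $M_1\oplus U_2$. By Proposition \ref{basic}, 1) and 2), $M_1$ is regular, $G_2=G_{x_1}$ is reductive, and $(G_2,U_2)$ is regular with generic point $x'$. Moreover $(G_2)_{x'}=G_x$. If $U_2\neq0$, apply induction on the dimension to $(G_2,U_2,x')$.
\end{proof}

\begin{rem}
Numbering the $Q$-irreducible summands of $M_1,M_2,\dots$ consecutively gives the spaces $V_j$ and the indices $i_\ell$ of \cite[Theorem 3.2.1]{R2}. By section 2.2, the choice of $M_\ell$ in $(G_\ell,U_\ell)$ determines both these summands and $U_{\ell+1}$.
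\end{rem}

\section{The $Q$-irreducible PV's of parabolic type}

\subsection{Diagrams and blocks}
Take a simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_n$, numbered as in Bourbaki. In type $E_n$, the roots $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_n$ form a string and $\alpha_2$ is joined to $\alpha_4$. Circle some simple roots, give them degree $1$, and give the others degree $0$. The Levi subgroup of degree $0$ acts on the part $V$ of degree $1$ with an open orbit \cite{V}, \cite{R1}. This is a $PV$ \emph{of parabolic type}. Let $G$ be the image of the Levi subgroup in $GL(V)$.

The space $V$ is the direct sum of irreducible modules $V_i$ of lowest weight $\alpha_i$, one for each circled root. In the simply laced types, $V_i$ is the tensor product of the duals of the fundamental representations attached to the uncircled neighbours of $\alpha_i$. The centre of $G$ acts on the $V_i$ by independent characters. So the invariant subspaces are the partial sums, and $G$ contains every automorphism which is scalar on each $V_i$. In particular a factor $SL(W)$ of $G$ may be enlarged to $GL(W)$.

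A string of type $A_{t-1}$ with $s-1$ circled roots has $s$ runs of uncircled roots, of lengths $p_i\ge0$. These define \emph{blocks} $W_1,\dots,W_s$ of dimensions $q_i=p_i+1$, with $\sum q_i=t$. The circled roots of the string contribute the \emph{chain}
$$\Hom(W_1,W_2)\oplus\dots\oplus\Hom(W_{s-1},W_s).$$

An irreducible $PV$ is $Q$-irreducible exactly when it is regular, so only reducible spaces have to be classified. We use the fact that the following spaces are regular under their natural groups, scalars included \cite[\S7, Table I]{SK}:
\begin{equation}\label{list}
\begin{gathered}
S^2W;\qquad \Lambda^2W\ \ (\dim W\text{ even});\\
\Hom(W,E)\ \ (\dim W\le\dim E),\ \text{for $E$ orthogonal,}\\
\text{or for $E$ symplectic and $\dim W$ even};\\
\Lambda^3\C^6,\quad \Lambda^3\C^7,\quad \Lambda^2\C^6\otimes\C^2,\quad \Lambda^2\C^5\otimes\C^3,\quad \C^{16}\otimes\C^2,\\
\C^2\otimes\C^3\otimes\C^3,\quad \C^2\otimes\C^3\otimes\C^4 .
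\end{gathered}
\end{equation}
Here $\C^{16}$ is a half-spin module of $Spin(10)$. The spaces $\C^2\otimes\C^2$ and $\Lambda^2\C^4$ count as orthogonal spaces $E$. The last entry is the castling transform of $\C^2\otimes\C^3\otimes\C^2$, and castling preserves regularity \cite[p.~73]{SK}.

\subsection{Classification by a weight inequality}
From now on $q,a,a',b$ denote the dimensions of spaces $W,A,A',B$.

\begin{lemma}\label{regular}
The following spaces are regular under the product of the general linear groups of the spaces named, together with the scalars on each summand. They remain regular under any reductive subgroup with an open orbit.

{\rm 1)} $\Hom(A,W)$, with $a=q$.

{\rm 2)} $\Hom(A,W)\oplus\Hom(W,B)$, with $0<a=b<q$.

{\rm 3)} $\Lambda^2W^*\oplus\Hom(A,W)$, with $q$ odd and $a=q-1$.

{\rm 4)} $\Lambda^2W^*\oplus W^*$, with $q$ odd.
\end{lemma}

\begin{proof}
In the first three cases the sets $\det X\ne0$, $\det(YX)\ne0$ and $\Pf(X^*\omega)\neq0$ are single orbits. Indeed, on the second set $W=X(A)\oplus\ker Y$, and on the third $W=X(A)\oplus\ker\omega$. So these polynomials are nondegenerate by Theorem \ref{sato}. The fourth space is $\Lambda^2(W\oplus\C)^*$, on which the Pfaffian is nondegenerate. Nondegeneracy depends only on the polynomial, so it passes to subgroups.
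\end{proof}

Let $\lambda\in\operatorname{Lie}G$ be diagonalizable with real eigenvalues. Call a vector \emph{nonnegative} if it is a sum of eigenvectors with eigenvalues $\ge0$.

\begin{lemma}[Weight inequality]\label{weight}
If $(G,V)$ is regular and some generic point $x$ is nonnegative, then $\tr_V\lambda\ge0$.
\end{lemma}

\begin{proof}
The number $P_V(e^{-s\lambda}x)=e^{-2s\tr_V\lambda}P_V(x)$ stays bounded as $s\to+\infty$, and $P_V(x)\neq0$.
\end{proof}

We shall define $\lambda$ by giving weights to bases of $W,A,\dots$, and sometimes by adding a scalar $c$, the \emph{shift}, on a copy of $\Lambda^2W^*$. Weights and shifts that are not mentioned are $0$. Write $|W|$ for the sum of the weights on $W$. Then:
\begin{itemize}
\item $X\in\Hom(A,W)$ is nonnegative when it does not lower weights. The trace on $\Hom(A,W)$ is $a|W|-q|A|$.
\item $\omega\in\Lambda^2W^*$ is nonnegative when it vanishes on the pairs of basis vectors whose weights add up to more than $c$. The trace on $\Lambda^2W^*$ is $c\binom q2-(q-1)|W|$.
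\end{itemize}
Since $\Omega$ is dense, $x$ may be assumed to satisfy any nonempty open condition. In each of the constructions below, $x$ is nonnegative by these two rules.

\begin{lemma}\label{classical}
In {\rm 1)} and {\rm 2)} assume that $G$ contains the natural action of $GL(W)$, and in {\rm 3)} that of $GL(A)\times Sp(E)$, extended trivially to $V'$.

{\rm 1)} If $V=\Hom(A,W)\oplus\Hom(W,B)\oplus V'$ is regular and $a,b<q$, then $a=b$.

{\rm 2)} If $V=\Lambda^2W^*\oplus\Hom(A,W)\oplus V'$ is regular and $q$ is odd, then $a\ge q-1$.

{\rm 3)} If $a$ is odd and $a'<a<\dim E$, then $V=\Hom(A',A)\oplus\Hom(A,E)\oplus V'$ is not regular.
\end{lemma}

\begin{proof}
1) Let $X$ be the first component of $x$. Give weight $0$ to a hyperplane containing $X(A)$ and weight $-1$ to a complementary line. The trace is $b-a$, so $a\le b$. Replacing $W$ by $W^*$ gives $b\le a$.

2) Give weight $1$ to a nonzero vector in the kernel of the alternating form. The trace is $a-(q-1)$.

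3) The component $Y:A\to E$ may be assumed injective. As $a$ is odd, there is $v\ne0$ such that $e=Yv$ is orthogonal to $Y(A)$. Complete $e$ to a symplectic basis $e,e',\dots$ of $E$. Give weight $1$ to $v$ and $e$, and weight $-1$ to $e'$. Then $Y$ is nonnegative because $Y(A)\subset e^\perp$. The trace is $a'-\dim E<0$.
\end{proof}

\begin{lemma}\label{exceptional}
None of the following is a regular $PV$ under the product of the general linear groups of the spaces named, together with the scalars on each summand.

{\rm 1)} $\Lambda^2W\oplus\Hom(A,W)\oplus\Hom(A',A)$, where $q=5$ and $(a,a')$ is $(2,0)$, $(2,1)$ or $(3,0)$.

{\rm 2)} $(\Lambda^2W^*\otimes\C^2)\oplus\Hom(A,W)\oplus\Hom(A',A)$, where $(q,a,a')$ is $(3,2,0)$, $(3,2,1)$, $(5,2,0)$ or $(5,1,0)$.

{\rm 3)} $(\Lambda^2W^*\otimes\C^2)\oplus\C^2$, where $q=5$ and a single $GL(2)$ acts on both copies of $\C^2$.
\end{lemma}

\begin{proof}
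Let $X$ be the component of $x$ in $\Hom(A,W)$. We assume it injective.

1) The component $\omega\in\Lambda^2W$ has rank $4$, so it lies in $\Lambda^2W_0$ for a unique hyperplane $W_0$. We may assume that $Xu\notin W_0$ for some $u\in A$. Put $A_0=X^{-1}(W_0)$, and use bases adapted to $A=A_0\oplus\C u$ and $W=W_0\oplus\C Xu$.

If $a=2$, let $v$ span $A_0$ and write $\omega=e\wedge e'+f\wedge f'$ with $e=Xv$. Give weight $1$ to $v$ and $e$, and weight $-1$ to $e'$. The trace is $0-5+a'<0$.

If $a=3$, give weight $-1$ to $u$ and $Xu$. The trace is $-4+(-3+5)<0$.

2) and 3) The first component of $x$ is a pair of alternating forms $\omega_1,\omega_2$ on $W$. When $a=2$, we choose the basis of $\C^2$ so that $\omega_2$ vanishes on the plane $X(A)$.

\emph{The case $q=3$.} Give weight $0$ to $X(A)$ and weight $-1$ to a complementary line, and shift $\omega_2$ by $-1$. The traces on the two copies of $\Lambda^2W^*$ and on $\Hom(A,W)$ are $2$, $-1$ and $-2$. Their sum is negative.

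\emph{The case $q=5$, $a=2$.} We may assume that $\ker\omega_2$ is a line $\C k\not\subset X(A)$. This open condition holds, for instance, when $X(A)=\langle e_1,e_2\rangle$, $\omega_1=e_1^*\wedge e_2^*$ and $\omega_2=e_1^*\wedge e_3^*+e_2^*\wedge e_4^*$. Choose $v\ne0$ in $A$ with $\omega_1(Xv,k)=0$, and consider the flag
$$F_2=\langle Xv,k\rangle\ \subset\ F_4=\{w\mid\omega_2(Xv,w)=0\}\ \subset\ W.$$
Then $\omega_1(F_2,F_2)=0$, $\omega_2(F_2,F_4)=0$ and $X(A)\subset F_4$. Give weights $1,1,0,0,-1$ to a basis adapted to the flag, give weight $1$ to $v$, and shift $\omega_1$ by $1$. The three traces are $6$, $-4$ and $-3$. Their sum is negative.

\emph{The case $q=5$, $a=1$, and case {\rm 3)}, where we put $a=0$.} We may choose independent vectors $k_i\in\ker\omega_i$. The two equations $\omega_2(k_1,w)=\omega_1(k_2,w)=0$ hold on some $3$-dimensional space $I$ containing $k_1$ and $k_2$. Both forms vanish on $I$. Give weight $1$ to $I$ and shift both forms by $1$. The trace is $2(10-12)+3a<0$.
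\end{proof}

\begin{lemma}\label{chain}
Let $V=\Hom(W_1,W_2)\oplus\dots\oplus\Hom(W_{s-1},W_s)\oplus V'$ be $Q$-irreducible and of parabolic type, with all $q_i=\dim W_i>0$. Assume that $W_1,\dots,W_{s-1}$ are blocks whose groups act trivially on $V'$. Then one of the following holds:

{\rm a)} $q_1<q_2<\dots<q_s$;

{\rm b)} $V'=0$, $s=2$ and $q_1=q_2$;

{\rm c)} $V'=0$, $s=3$ and $q_1=q_3<q_2$.
\end{lemma}

\begin{proof}
Put $q_0=0$. If a) fails, let $i$ be the first index with $q_{i+1}\le q_i$. If $q_{i+1}=q_i$, then $\Hom(W_i,W_{i+1})$ is regular, so it equals $V$. Otherwise Lemma \ref{classical}, 1) gives $q_{i-1}=q_{i+1}$. Then $\Hom(W_{i-1},W_i)\oplus\Hom(W_i,W_{i+1})$ is regular by Lemma \ref{regular}, 2), so it equals $V$.
\end{proof}

\begin{theorem}\label{classification}
Up to automorphisms of the Dynkin diagram, the reducible $Q$-irreducible $PV$'s of parabolic type are exactly those of Table~1.
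\end{theorem}

\begin{proof}
The spaces in the table are regular by Lemma \ref{regular}: use 2) for the rows $A_n$, $B_n$, $C_n$, $D_n^1$ and $D_n^3$, use 3) for $D_n^2$, use 4) for $E_6$ and $E_8$, and use 1) for $E_7$. A nonzero proper invariant subspace of one of them is either $\Lambda^2W^*$ with $q\geq3$ odd, or a sum of $a$ copies of $W$ and $b$ copies of $W^*$ with $a,b<q$ and $a\ne b$. By Lemma \ref{classical} it is not regular.

Conversely, let $V$ be reducible and $Q$-irreducible. Then \emph{every nonzero regular invariant subspace equals $V$}. In particular no $V_i$ is regular.

\medskip
$\diamondsuit$ \emph{The classical types.}

\smallskip
$\bullet$ Type $A_n$. Here $V$ is a chain with $s\ge3$ blocks. Case a) of Lemma \ref{chain} contradicts Lemma \ref{classical}, 1) for $W=W_s$ and $B=0$. So we are in case c), which is the row $A_n$.

\smallskip
$\bullet$ Types $B_n$, $C_n$ and $D_n$, with $n\geq 4$ in type $D_n$. In the standard matrix realizations, $V$ is the sum of a chain on blocks $W_1,\dots,W_k$ and of a last term $T$. There are three possibilities for $T$.

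(i) In type $C_n$ with $\alpha_n$ circled, $T=S^2W_k^*$. This is a regular $V_i$, which is excluded.

(ii) In type $D_n$ with exactly one of $\alpha_{n-1},\alpha_n$ circled, $T=\Lambda^2W_k^*$ with $q_k\ge2$ and $k\ge2$. By \eqref{list}, $q_k$ is odd. Lemma \ref{chain} gives $q_{k-1}<q_k$, so $q_{k-1}=q_k-1$ by Lemma \ref{classical}, 2). Then $\Hom(W_{k-1},W_k)\oplus T$ is regular by Lemma \ref{regular}, 3). Hence $k=2$, and we obtain the row $D_n^2$.

(iii) In all other cases $T=\Hom(W_k,E)$, where $E\neq0$ is orthogonal or symplectic. This includes type $D_n$ with both $\alpha_{n-1}$ and $\alpha_n$ circled, where $\dim E=2$ and $T=V_{n-1}\oplus V_n$. Apply Lemma \ref{chain} with $W_{k+1}=E$.

Suppose we are in case a) or b). Then $T$ is in the list \eqref{list}, since the only alternative is excluded by Lemma \ref{classical}, 3). So $V=T$ and $k=1$. But $T$ is reducible only in type $D_n$ with $\dim E=2$, and there $n=q_1+1\le3$, a contradiction. Thus case c) holds, that is, $k=2$ and $q_1=\dim E<q_2$. These are the rows $B_n$, $C_n$, $D_n^1$ and $D_n^3$.

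\medskip
$\diamondsuit$ \emph{The types $G_2$ and $F_4$.}

\smallskip
If a circled root has no uncircled neighbour, its $V_i$ is a line and is regular. This rules out $G_2$. In $F_4$ it leaves four sets of circled indices. For $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$ we find, respectively, the regular spaces
$$V_3=\C^2\otimes\C^2,\qquad V_1=\C^5\ \text{under }SO(5),\qquad V_2=\C^2\otimes\C^3\ \text{under }GL(2)\times SO(3).$$
For $\{2,3\}$, the $SL(2)$ of $\alpha_1$ acts naturally on $V_2=\C^2$ and trivially on $V_3$. This contradicts Lemma \ref{classical}, 1).

\medskip
$\diamondsuit$ \emph{The types $E_6$, $E_7$ and $E_8$.}

\smallskip
Three arms start at $\alpha_4$, and we count $\alpha_4$ as part of each. On an arm carrying a circled root, let $\alpha_i$ be the one nearest to $\alpha_4$. Let $t\le5$ be the number of roots from $\alpha_i$ to the end of the arm, inclusive. The $t-1$ roots beyond $\alpha_i$ form a chain, which we number from the end of the arm. Its last block is a tensor factor of $V_i$. By Lemma \ref{chain}, with $V'\supset V_i$, the block dimensions increase strictly. They add up to $t$, so they are
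\begin{equation}\label{arms}
(t),\quad(1,2),\quad(1,3),\quad(1,4)\quad\text{or}\quad(2,3).
\end{equation}

Suppose that $\alpha_4$ is circled. Then $V_4=\C^2\otimes\C^b\otimes\C^c$ with $b\in\{2,3\}$ and $2\le c\le5$. For $c\le4$ this space is regular by \eqref{list}. For $c=5$ the long arm has a single block, so reducibility forces $b=2$. This contradicts Lemma \ref{classical}, 1) for $W=\C^5$.

Suppose now that $\alpha_4$ is not circled. Let $j\geq5$ be the least circled index on the long arm, with $j=n+1$ if there is none, and put $t=n+1-j\le4$. Let $A$ be the last block of this arm and $A'$ the one before it, a missing block being $0$. By \eqref{arms}, the arm contributes $V_j\oplus\Hom(A',A)$, where
$$(a,a')=(t,0),\qquad\text{or}\qquad t\in\{3,4\}\ \text{ and }\ (a,a')=(t-1,1).$$
Let $J\subset\{1,2,3\}$ be the set of the other circled indices. By \eqref{arms} it does not contain both $1$ and $3$, so six cases remain. In the last four, the component of $\alpha_4$ among the uncircled roots is the diagram of a group $SL(W)$, and $V_j=\Hom(A,W)$.

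\smallskip
$\bullet$ $J=\emptyset$. Reducibility gives $a'=1$, so $(n,j)$ is $(8,5)$, $(8,6)$ or $(7,5)$. In the first two cases $V_j$ is $\Lambda^2\C^5\otimes\C^3$ or $\C^{16}\otimes\C^2$, which is regular. The third case is excluded by Lemma \ref{exceptional}, 3).

\smallskip
$\bullet$ $J=\{1\}$. Here $j\le n$ and the component of $\alpha_4$ has type $D_{j-2}$. So $V_j=\Hom(A,E)$ with $E$ orthogonal of dimension $2j-4>a$, and $V_j$ is regular.

\smallskip
$\bullet$ $J=\{3\}$. Here $j\le n$, $q=j-2\in\{3,\dots,6\}$ and $V_3=\Lambda^2W^*\otimes\C^2$. For $q=4$ or $6$ the space $V_3$ is regular. For $q=5$ we have $t\le2$, and Lemma \ref{exceptional}, 2) applies. For $q=3$ we have $a\in\{2,3,4\}$. The value $2$ is excluded by Lemma \ref{exceptional}, 2). The value $3$ makes $V_5$ regular. The value $4$ forces $a'=0$ and contradicts Lemma \ref{classical}, 1) for the block $A$.

\smallskip
$\bullet$ $J=\{2,3\}$. Here $q=j-3\geq2$ and $V_2\oplus V_3=\Hom(W,\C\oplus\C^2)$. For $q=2$ the space $V_3$ is regular. For $q=3$ the space $V_2\oplus V_3$ is regular, and it is proper because $j=6\le n$. For $q\ge4$ we have $a\le n-2-q\le2$, which contradicts Lemma \ref{classical}, 1) with $b=3$.

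\smallskip
$\bullet$ $J=\{1,2\}$. Here $q=j-2$, $V_1=W^*$ and $V_2=\Lambda^2W^*$. As $V_2$ is not regular, $q$ is odd. Then $V_1\oplus V_2$ is regular by Lemma \ref{regular}, 4), so it equals $V$ and $q=n-1$. These are the rows $E_6$ and $E_8$.

\smallskip
$\bullet$ $J=\{2\}$. Here $j\le n$, $q=j-1\in\{4,\dots,7\}$ and $V_2=\Lambda^3W^*$. For $q=6$ or $7$ the space $V_2$ is regular.

For $q=5$ we have $V_2\simeq\Lambda^2W$ and $t=n-5$. Lemma \ref{exceptional}, 1) leaves only $t=1$, which is the mirror image of the row $E_6$.

For $q=4$ we have $V_2\oplus V_5\simeq\Hom(\C\oplus A,W)$ with $a\in\{2,3,4\}$. The value $2$ contradicts Lemma \ref{classical}, 1), and the value $4$ makes $V_5$ regular. For $a=3$ the space $V_2\oplus V_5$ is regular, so $a'=0$ and $n=7$. This is the row $E_7$.
\end{proof}

\begin{rem}
The table in the arXiv text of \cite{R2} also requires $p_2$ to be odd in the row $C_n$ and even in the row $D_n^1$. These two conditions must be deleted, and the tables otherwise agree. For example, circling $\alpha_2$ and $\alpha_5$ in $C_6$ gives $p_2=2$ and
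$$\bigl(GL(2)\times GL(3)\times SL(2),\ \Hom(\C^2,\C^3)\oplus\Hom(\C^3,\C^2)\bigr).$$
The invariant $\det(YX)$ is nondegenerate and neither summand is regular, so this space is $Q$-irreducible.
\end{rem}

\bigskip
\begin{center}
\small
Table 1: the reducible $Q$-irreducible $PV$'s of parabolic type

\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Circled indices & Conditions & $V$\\
\hline
$A_n$ & $p_1+1,\ p_1+p_2+2$ & $p_2>p_1,\ p_3=p_1$ & $\Hom(A,W)\oplus\Hom(W,B)$\\
$B_n$ & $p_1+1,\ p_1+p_2+2$ & $p_2>p_1,\ 2p_3=p_1$ & $\Hom(A,W)\oplus\Hom(W,E)$\\
$C_n$ & $p_1+1,\ p_1+p_2+2$ & $p_2>p_1,\ 2p_3=p_1+1$ & $\Hom(A,W)\oplus\Hom(W,E)$\\
$D_n^1$ & $p_1+1,\ p_1+p_2+2$ & $p_2>p_1,\ 2p_3=p_1+1\ge4$ & $\Hom(A,W)\oplus\Hom(W,E)$\\
$D_n^2$ & $p_1+1,\ n$ & $p_2=p_1+1$ even & $\Hom(A,W)\oplus\Lambda^2W^*$\\
$D_n^3$ & $2,\ n-1,\ n$ & $p_1=1,\ p_2>1$ & $\Hom(A,W)\oplus W^*\oplus W^*$\\
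\hline
$E_6$ & $1,\ 2$ & $q=5$ & $W^*\oplus\Lambda^2W^*$\\
$E_7$ & $2,\ 5$ & $q=4$ & $W\oplus\Hom(\C^3,W)$\\
$E_8$ & $1,\ 2$ & $q=7$ & $W^*\oplus\Lambda^2W^*$\\
\hline
\end{tabular}
\end{center}

\medskip
\noindent
In the classical rows $p_i\geq0$, $a=p_1+1$ and $q=p_2+1$, and $B$ and $E$ have dimension $a$. The rank $n$ is $p_1+p_2+p_3+2$ in the first four rows, $p_1+p_2+2$ in the row $D_n^2$, and $p_2+4$ in the row $D_n^3$.

\end{document}
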